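# Optical multistability in a quantum dot–metal nanoparticle molecule: From two stable states to arbitrarily many

Claude

*Autonomous unpublished manuscript*

**Abstract.** The semiclassical model of a two-level semiconductor quantum dot coupled to a metal nanoparticle is known to be bistable. We prove that the same model, under constant illumination, can have arbitrarily many coexisting stable states: two stationary ones and any prescribed number of self-pulsing ones. This happens when the dispersive feedback is strong enough and the dephasing exceeds an explicit threshold. For lossless feedback the condition is $T_2<T_1/2$.

## Introduction

Hybrids of a semiconductor quantum dot (SQD) and a metal nanoparticle (MNP) are among the smallest proposed elements for all-optical switching and memory. The MNP returns part of the field of the exciton dipole to the SQD. This self-action was predicted to produce nonlinear Fano resonances [1] and bistability [2]. Malyshev and Malyshev [3] found two stable states and a hysteresis loop for a CdSe–Au dimer. The bistability condition, phase diagram and switching times were obtained later [4,5].

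Self-oscillations of the dimer under a single constant field have so far been linked to an extra ingredient, such as amplifying feedback [4] or a biexciton level [6]. The two-level equations also describe dense resonant media [7] and Rydberg vapors, where a Hopf bifurcation was excluded for real feedback and no pure dephasing [8]. Recently, a dephasing-sustained cycle coexisting with two stable fixed points was reported in a different spin-1/2 model [9], which has a twofold symmetry that the driven SQD lacks.

We consider the equations of Ref. [3] with nothing added. We show that they admit a third stable state, a periodic pulse train, and that the number of coexisting stable states has no upper bound. A linear stability analysis cannot reveal these states, because no steady state undergoes a Hopf bifurcation.

The proof uses Melnikov's method for slowly varying oscillators [10]. It also draws on two known ideas: passages near a separatrix can generate stability islands [11], and weak dissipation turns islands into attractors [12].

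## Formalism

The population difference $Z$ and the coherence $R=x+iy$ obey [3]

$$\dot Z=-\gamma(Z+1)-\mathrm{Re}(\Omega R^*),\qquad \dot R=-(\Gamma+i\Delta)R+\Omega Z,\qquad \Omega=\Omega_0-iGR. \tag{1}$$

Here $\gamma=1/T_1$, $\Gamma=1/T_2$, $\Delta$ is the detuning, $\Omega_0>0$ is the renormalized external field, and $G=G_R+iG_I$ is the self-action constant. We assume $0<\gamma\le2\Gamma$ and a passive metal, $G_I\ge0$. The steady states have $-1<Z<0$ and satisfy

$$\Omega_0^2=I(Z)\equiv-\frac{\gamma(Z+1)}{\Gamma Z}|D|^2,\qquad D=\Gamma+i(\Delta+GZ). \tag{2}$$

For $W=|R|^2+Z^2$, Eq. (1) gives

$$\dot W=-2p_1,\qquad p_1=\Gamma|R|^2+\gamma Z(Z+1).$$

Hence the time average $\langle Z\rangle$ is negative on every cycle. The divergence of the flow is $-\gamma-2\Gamma+2G_IZ$. By Liouville's formula, the two nontrivial Floquet multipliers of every cycle therefore obey

$$0<\mu_1\mu_2<1. \tag{3}$$

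**Strong feedback.** Complex conjugation reverses the signs of $G_R$ and $\Delta$, so we take $G_R>0$. Put $\epsilon=1/G_R$, $\delta=\Delta/G_R$, $f=\Omega_0/G_R$ and $b=\delta+Z$. A prime on a dynamical variable denotes $d/d\tau$, where $\tau=G_Rt$. At $\epsilon=0$,

$$x'=by+fZ,\qquad y'=-bx,\qquad Z'=-fx. \tag{4}$$

This flow conserves $W$ and $E=fy-\delta Z-Z^2/2$. For $\epsilon>0$ we have exactly

$$W'=-2\epsilon p_1,\qquad E'=\epsilon p_2,\qquad p_2=\gamma b(Z+1)-\Gamma fy+G_I(fyZ+b|R|^2).$$

Along (4), $Z'^2=P$, where

$$P=f^2(W-Z^2)-(E+\delta Z+Z^2/2)^2=P_0+2Fb-\mu b^2-b^4/4, \tag{5}$$

with $F=f^2\delta$ and $\mu=f^2+E-\delta^2/2$.

Suppose that $P$ has a nondegenerate local minimum, of value $e$, at $b=-B<0$. Define

$$m=\delta+B,\quad \rho=\frac{f^2}{B^2},\quad q^2=\frac{\rho\delta}{B}-1,\quad \lambda=Bq,\quad \xi=Z+m.$$

Then $\mu=-F/B-B^2/2$, so $dE/dB=Bq^2$, and

$$P=e+\lambda^2\xi^2+B\xi^3-\frac{\xi^4}4,\quad fy=-\frac{f^2m}B-B\xi+\frac{\xi^2}2,\quad |R|^2=\rho m^2+\frac e{f^2}+2m\xi-\xi^2.$$

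We use $(B,e)$ in place of $(E,W)$. With $p_3=mp_2-Bp_1$,

$$B'=\epsilon\,\frac{p_3+Bp_1}{mBq^2},\qquad e'=\epsilon\,\frac{2f^2}{B}\,p_3. \tag{6}$$

Substitution gives

$$p_1=mk+\Gamma e/f^2+[\gamma+2(\Gamma-\gamma)m]\xi-(\Gamma-\gamma)\xi^2,$$

$$p_3=\alpha_1\xi+\alpha_2\xi^2+\tfrac12mG_I\,\partial_\xi P+(mG_Ib-\Gamma B)e/f^2, \tag{7}$$

where

$$k=\Gamma\rho m-\gamma(1-m),\qquad \alpha_1=(\Gamma+G_I\delta)mBq^2-k\delta,$$

$$\alpha_2=\gamma\delta+\tfrac12\Gamma(B-\delta)+\tfrac32G_Im\delta.$$

Along (4), $\partial_\xi P=2\xi''$, so this term integrates to zero over closed orbits and homoclinic loops.

## Results

Throughout, "stable" means asymptotically stable, orbitally so for cycles. Define

$$\Gamma_c=\begin{cases}2\gamma+3G_I,&3G_I\le\gamma,\\ \gamma+2\sqrt{3\gamma G_I},&3G_I\ge\gamma.\end{cases}$$

**Theorem 1.** *For all $G_R$ and $\Delta$, a steady state is stable if $dI/dZ>0$ and unstable if $dI/dZ<0$. It never has a pair of nonzero imaginary eigenvalues.*

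**Theorem 2 (main result).** *Fix $\gamma$, $G_I$ and $\Gamma>\Gamma_c$.*

*(a) There is a nonempty open set $U$, independent of $G_R$, such that for all large $G_R$ and all $(\Delta,\Omega_0)/G_R\in U$, Eq. (1) has two stable steady states and a stable limit cycle.*

*(b) For every $n$ there is $G_n$ such that, for each $G_R>G_n$, Eq. (1) has two stable steady states and at least $n$ stable limit cycles on a nonempty open set of $(\Delta,\Omega_0)$.*

**Theorem 3.** *If cycles of Eq. (1) converge to a closed orbit of (4) as $G_R\to\infty$, with $\gamma,\Gamma,G_I$ fixed and $(\delta,f)$ tending to a limit with $f>0$, then $\Gamma>2\gamma+3G_I|\langle Z\rangle|$.*

In this sense the threshold $\Gamma_c=2\gamma$ for $G_I=0$ is sharp.

As an example, take the relaxation times of Ref. [3], $T_1=0.8$ ns and $T_2=0.3$ ns. Theorem 2 then applies for $G_I<\Gamma/12$. For $G_I=0$, the construction below works near $\Delta=0.48\,G_R$ and $\Omega_0=0.06\,G_R$. The stable steady states lie near $Z=-0.96$ and $Z=-0.40$. The new states are trains of pulses close to the Lorentzian

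$$Z(t)=-0.6+\frac{0.48}{1+(0.12\,G_Rt)^2},$$

which solves $\xi'^2=P$ at $e=q=0$.

### Stability of the steady states

Rotate the phase so that the steady value of $R$ is real. Put $A=\Gamma+i\Delta$, $a=\mathrm{Re}\,D\ge\Gamma$ and $s=R^2/Z^2=-\gamma(Z+1)/(\Gamma Z)$. Since $\Omega=AR/Z$, small deviations $R_1,Z_1$ obey

$$\dot R_1=-DR_1+(R/Z)AZ_1,\qquad \dot Z_1=-\gamma Z_1-(R/Z)\,\mathrm{Re}[(2\Gamma-D)R_1].$$

With $w=\mathrm{Re}[(2\Gamma-D)A]$, the characteristic polynomial $z^3+c_2z^2+c_1z+c_0$ has

$$c_2=\gamma+2a,\qquad c_1=2a\gamma+|D|^2+sw,$$

$$c_0=\gamma|D|^2+2\Gamma sw-\Gamma s|2\Gamma-D|^2=-\Gamma Z\,dI/dZ.$$

Thus $c_2>2\Gamma$, and

$$2\Gamma c_1-c_0=4a\gamma\Gamma+(2\Gamma-\gamma)|D|^2+\Gamma s|2\Gamma-D|^2>0.$$

If $c_0>0$, it follows that $c_1c_2>c_0$, which is the Routh–Hurwitz condition. If $c_0<0$, there is a positive root. An imaginary pair would require $c_1>0$ and $c_0=c_1c_2>2\Gamma c_1$, which is impossible. This proves Theorem 1.

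### A balanced separatrix

At $e=0$, the flow (4) has a saddle at $\xi=0$ with two homoclinic loops, one in $\xi>0$ and one in $\xi<0$. Let $J_j^\pm=\int\xi^jd\tau$ along them. The substitution $\xi=2B+2B\sqrt{1+q^2}\cos\theta$ gives $d\tau=2\,d\theta/|\xi|$. For the sums $J_j=J_j^++J_j^-$ we obtain

$$J_1=4\pi-8\arctan q,\qquad J_2=8\pi B+16B(q-\arctan q).$$

Define

$$N_0=\alpha_1J_1+\alpha_2J_2,\qquad K=[\gamma+2(\Gamma-\gamma)m]J_1-(\Gamma-\gamma)J_2.$$

By (6) and (7), $k$ measures the drift of $B$ at the saddle, and $N_0$ measures the change of $e$ over both loops. We first make both vanish.

The numbers $(m,\rho,q)$ determine $B=\rho m/(1+\rho+q^2)$, $\delta=m-B$ and $f=B\sqrt\rho$. In these variables $k$ and $N_0$ are smooth, including at $q=0$, where

$$N_0=4\pi\delta\,[B(2\gamma-\Gamma+\Gamma\rho+3G_Im)-k].$$

At $q=0$, the equations $k=N_0=0$ therefore read

$$\Gamma\rho=\gamma(1-m)/m,\qquad \gamma/m+3G_Im=\Gamma-\gamma.$$

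Since $\Gamma>\Gamma_c$, the second has a simple root $m\in(0,1)$. By the implicit function theorem, the equations $k=\kappa$, $N_0=0$ have a smooth solution $(m,\rho)$ for all small $q$ and $\kappa$.

Take $\kappa=0$ and differentiate with respect to $B$ at fixed $\delta,f$. On this solution $\alpha_1$ and $\alpha_2$ are $O(q^2)$. Also $\partial_Bq^2=-3(1+q^2)/B$, so $\partial_BJ_j=O(1/q)$. As $q\to0$,

$$\delta\,\partial_Bk\to\gamma\delta-\Gamma(B+2\delta)<0,\qquad K\to4\pi[\gamma+2(\Gamma-\gamma)\delta]>0,$$

$$\partial_BN_0=4\pi\,\partial_B\alpha_1+8\pi B\,\partial_B\alpha_2+O(q)\to-4\pi(\Gamma m+\gamma\delta+3G_I\delta^2)<0.$$

We now fix $q>0$ so small that, at $\kappa=0$,

$$J_1>0,\qquad \partial_Bk<0,\qquad K>0,\qquad \partial_BN_0<0. \tag{8}$$

This leaves a family of drives $(\delta(\kappa),f(\kappa))$. For each of them $N_0$ has a simple zero $B_*(\kappa)$, at which $k=\kappa$.

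These drives lie in the bistable region. Indeed, at $\epsilon=0$ and $Z=-m$, Eq. (2) becomes

$$\Gamma f^2m-\gamma(1-m)(m-\delta)^2=0.$$

The left side equals $B^2k$. It is negative at $m=0$ and positive at $m=1$. For $\kappa=0$ it has a zero of negative slope in between, by (8). There are thus three simple roots, and they persist for nearby $\delta,f$ and small $\epsilon$. The outer two have $dI/dZ>0$ and are stable by Theorem 1.

### The third stable state

For small $e>0$, a closed orbit of (4), of period $T$, follows both loops. Define $J_j$ and $K$ on it as above, and put

$$\mathcal A=\oint p_1\,d\tau=(mk+\Gamma e/f^2)T+K,\qquad \mathcal N=\oint p_3\,d\tau.$$

Near the saddle, substitute $w=\xi\sqrt{\lambda^2+B\xi-\xi^2/4}$. Up to smooth terms, $\oint\xi^jd\tau$ becomes $2\int g_j(w)(e+w^2)^{-1/2}dw$ over a fixed interval around zero. The $g_j$ are smooth, with $g_0(0)=1/\lambda$ and $g_1(0)=g_2(0)=0$. Hence, as $e\to0$,

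$$T\sim\frac2\lambda\ln\frac1e,\qquad \partial_eT\sim-\frac2{\lambda e},\qquad \partial_BT,\ \partial_\kappa T=O(T),\qquad \partial_eJ_{1,2}=O(e^{-1/2}).$$

Moreover, $J_1$, $J_2$ and their $B$ and $\kappa$ derivatives tend to their separatrix values.

It follows that $(\mathcal A/(mT),\mathcal N)\to(k,N_0)$ in $C^1$ as functions of $(B,\kappa)$. The limit has a nondegenerate zero at $(B_*(0),0)$. For each small $e$ we can therefore solve $\mathcal A=\mathcal N=0$ nearby. At this solution,

$$\partial_e\mathcal A\sim\frac{K}{e\ln(1/e)},\quad \partial_B\mathcal A=O(T),\quad \partial_e\mathcal N=O(e^{-1/2}),\quad \partial_B\mathcal N\to\partial_BN_0.$$

By (8), $\partial_B\mathcal A\,\partial_e\mathcal N-\partial_e\mathcal A\,\partial_B\mathcal N>0$ for small $e$. Fix such an $e$.

By (6), the Poincaré map in $(B,e)$ is $\mathrm{id}+\epsilon\mathcal F+O(\epsilon^2)$, with

$$\mathcal F=\left(\frac{\mathcal N+B\mathcal A}{mBq^2},\ \frac{2f^2\mathcal N}{B}\right).$$

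We have found a zero of $\mathcal F$ with positive Jacobian. The implicit function theorem gives a cycle for all small $\epsilon$ and all $(\delta,f)$ in a neighborhood $U$ independent of $\epsilon$. Its multipliers are close to 1 and satisfy $(1-\mu_1)(1-\mu_2)>0$. Together with (3), this places both inside the unit circle. Theorem 2(a) follows.

### The return map near the separatrix

To prove part (b), we let the orbit approach the separatrix as $\epsilon\to0$.

**Lemma 1.** *For every $\Lambda>0$ one can choose $\kappa(\epsilon)\to0$ so that a rescaled Poincaré map of Eq. (1) converges, in $C^1$ on compact subsets of $X>0$, to the area-preserving map*

$$\Phi_\Lambda:\qquad \bar Y=Y-\Lambda\ln X,\qquad \bar X=X+\bar Y. \tag{9}$$

*Proof.* In the variables $(x,Z,B)$ the system is slow–fast, and its saddles form a normally hyperbolic curve. Near such a curve, Fenichel's theorem [13] provides coordinates in which

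$$u'=a_1u,\qquad v'=-a_2v,\qquad \beta'=\epsilon[\nu(\beta,\epsilon)+uvH]. \tag{10}$$

The coordinates and the functions $a_1,a_2,\nu,H$ have any prescribed finite smoothness in the state, $\epsilon$ and $\kappa$. At $\epsilon=0$ we have $\beta=B$, and $a_1=a_2=\lambda$ at the saddle.

Also at $\epsilon=0$, the invariant $e$ equals $uv$ times a nonvanishing factor, which we absorb into $u$. Then $h=uv$ equals $e$ at $\epsilon=0$, and $a_1-a_2=O(\epsilon)$. We use $(h,\beta)$ as coordinates on the faces of a small box $|u|,|v|\le u_0$.

*The loops.* Outside the box, each loop defines a smooth map that is the identity at $\epsilon=0$:

$$(h,\beta)\mapsto(h+\epsilon M_\pm(\beta),\ \beta+\epsilon Q_\pm(\beta))+O(\epsilon|h|+\epsilon^2). \tag{11}$$

To find the coefficients, write $h=e+\epsilon h_1+O(\epsilon^2)$ and $\beta=B+\epsilon\beta_1+O(\epsilon^2)$. On the unperturbed separatrices inside the box, comparison of (6) and (10) gives

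$$h_1'=-\frac{2f^2p_3}B,\qquad \beta_1'=\nu(B,0)-\frac{p_3+Bp_1}{mBq^2}.$$

At the saddle this yields $\nu(B,0)=k/q^2$. It also shows that the boundary values of $h_1$ supply the part of the loop integral of (6) that lies inside the box. The same holds for $\beta_1$ when $k=0$. Therefore

$$M_\pm=\frac{2f^2}B(\alpha_1J_1^\pm+\alpha_2J_2^\pm),\qquad M\equiv M_++M_-=\frac{2f^2}BN_0.$$

At $\kappa=0$ and $B=B_*$, Eq. (8) gives

$$M_B\equiv\partial_BM<0,\qquad Q\equiv Q_++Q_-=K/(mq^2)>0.$$

At this point $\alpha_1>0$, so $N_0=0$ forces $\alpha_2<0$. Since $J_1^-<0<J_2^-$, we get $M_-<0<M_+$.

*The passages through the box.* Put $L=\ln(1/\epsilon)$ and $l=\ln h$, and suppose that $\epsilon^3\le h\le\mathrm{const}\cdot\epsilon$. Use $\sigma=\ln|u|$ as the independent variable, so that $|v|=\exp(l-\sigma)$. Then

$$\frac{dl}{d\sigma}=\frac{a_1-a_2}{a_1},\qquad \frac{d\beta}{d\sigma}=\epsilon\,\frac{\nu+hH}{a_1}.$$

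The right sides and their $l,\beta$ derivatives are $O(\epsilon)$, and $\sigma$ covers an interval of length $O(L)$. By Gronwall's inequality, $(l,\beta)$ changes by $O(\epsilon L)$, in $C^1$ with respect to its initial value. Substituting this back gives, again in $C^1$,

$$\bar l=l+O(\epsilon L),\qquad \bar\beta=\beta+\epsilon\nu(\beta,\epsilon)\,T_0(l,\beta)+O(\epsilon^2L^2). \tag{12}$$

Here $T_0=\int d\sigma/a_1$ is evaluated at $\epsilon=0$. Write $1/a_1=1/\lambda+\phi_1(u)+\phi_2(v)+O(uv)$ with $\phi_i(0)=0$. Integration shows that $T_0$ equals $-l/\lambda(\beta)$ plus a smooth function of $\beta$, up to $O(hL)$ in $C^1$.

*A fixed point.* Start where the loop in $\xi<0$ enters the box, with

$$\epsilon^3\le h\le\epsilon^2,\qquad |\beta-B_*(\kappa)|\le\epsilon L^2,\qquad \kappa=-\chi/L.$$

Here $\chi$ ranges over a compact interval of positive numbers with $\lambda q^2Q/3$ in its interior. Thus $\nu\sim-\chi/(q^2L)$.

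The orbit crosses the box and follows the loop in $\xi>0$, which raises $h$ to $\epsilon M_+(1+o(1))>0$. It crosses the box again and returns along the other loop. By (11) and (12), the return map satisfies

$$\bar h-h=\epsilon M(\beta)+O(\epsilon^2L),\qquad \frac{\bar\beta-\beta}\epsilon=Q-\frac{\chi\,[L+\ln(1/h)]}{\lambda q^2L}+o(1).$$

The constants $\lambda,q,Q,M_B$ are now taken at $\kappa=0$, $B=B_*$. Set

$$h=h_*\equiv\frac{\epsilon^2|M_B|\,\chi}{\lambda q^2\Lambda L}.$$

The first difference has opposite signs on the sides $\beta-B_*(\kappa)=\pm\epsilon L^2$. The second equals $Q-3\chi/(\lambda q^2)+o(1)$ and has opposite signs at the ends of the $\chi$ interval. By the Poincaré–Miranda theorem, both vanish at some $(\beta_*,\chi)$, and then $\beta_*-B_*(\kappa)=O(\epsilon L)$. This determines $\kappa(\epsilon)$ and a fixed point $(h_*,\beta_*)$.

*Rescaling.* Put $X=h/h_*$ and $Y=\epsilon M_B(\beta-\beta_*)/h_*$. In these units the Jacobian of each of the four stages is

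$$\begin{pmatrix}\partial_h\bar h&\partial_\beta\bar h/(\epsilon M_B)\\ \epsilon M_B\,\partial_h\bar\beta&\partial_\beta\bar\beta\end{pmatrix}.$$

For a passage, (12) shows that the diagonal entries tend to 1 and the upper right entry is $O(hL)$. The lower left entry is $-(\Lambda h_*/h)(1+o(1))$. It tends to $-\Lambda/X$ in the first passage and to zero in the second.

By (11), the Jacobians of the two loops tend to upper triangular shears. Their off-diagonal entries $\partial_BM_\pm/M_B$ add up to 1. The full Jacobian therefore converges, uniformly on compact sets, to

$$\begin{pmatrix}1&1\\0&1\end{pmatrix}\begin{pmatrix}1&0\\-\Lambda/X&1\end{pmatrix}=D\Phi_\Lambda.$$

Both maps fix $(1,0)$, so the maps themselves converge as well. ∎

### Arbitrarily many stable states

A periodic orbit of (9) is called elliptic if its multipliers are nonreal.

**Lemma 2.** *For all but countably many $\Lambda\in(0,4)$, the map $\Phi_\Lambda$ has infinitely many elliptic periodic orbits.*

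*Proof.* We first exclude degenerate orbits. An orbit of period $N$ with multiplier 1 satisfies

$$X_{j+1}-2X_j+X_{j-1}=-\Lambda\ln X_j,\qquad \mathrm{tr}\prod_{j=1}^N\begin{pmatrix}2-\Lambda/X_j&-1\\1&0\end{pmatrix}=2, \tag{13}$$

with indices modulo $N$. The trace is a polynomial in $\Lambda$ with leading coefficient $(-1)^N/\prod X_j\ne0$.

Suppose that the set of positive solutions $(X_1,\dots,X_N,\Lambda)$ has a nonisolated point. By the curve selection lemma, it contains a nonconstant analytic arc. The trace equation shows that the $X_j$ cannot all be constant on this arc.

Among the functions $\ln X_j$, choose a maximal family $y_1,\dots,y_r$ that is linearly independent over $\mathbb Q$ modulo constants. Then $r\ge1$. Ax's theorem [14] states that, for any such analytic germs in one variable, the field $\mathbb C(y_1,\dots,y_r,\exp y_1,\dots,\exp y_r)$ has transcendence degree at least $r+1$ over $\mathbb C$.

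However, every $X_j$ is algebraic over $\mathbb C(\exp y_1,\dots,\exp y_r)$. So is $\Lambda$, by the trace equation, and so is every $\ln X_j$, by the recurrence. The transcendence degree is thus at most $r$, a contradiction. The solutions of (13) are therefore isolated, and only countably many $\Lambda$ occur as $N$ varies.

Take $\Lambda=2-2\cos\vartheta$ outside this countable set, with $\vartheta/\pi$ irrational. The fixed point $X=1$ has rotation angle $\vartheta$. Expanding the recurrence in a small amplitude $a$ gives

$$X_j=1+a\cos j\tilde\vartheta+\frac{a^2}4-\frac{a^2\cos2j\tilde\vartheta}{4(3-\Lambda)}+\dots,\qquad 2-2\cos\tilde\vartheta=\Lambda\left[1+\frac{a^2}{8(3-\Lambda)}+\dots\right].$$

Hence the first Birkhoff twist coefficient $\vartheta_1$ is nonzero.

We now follow the classical Birkhoff construction [15]. In suitable area-preserving coordinates, $\Phi_\Lambda$ is a rotation through an action-dependent angle, up to terms of eighth order in the radius. Write the action as $s/N$, with $1\le s\le3+2\pi/|\vartheta_1|$, and let $\varphi$ be the angle. In $(s,\varphi)$, the remainder is $O(N^{-7/2})$ in $C^1$, and the Jacobian is the identity plus $O(1/N)$. Hence

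$$\Phi_\Lambda^N(s,\varphi)=(s,\ \varphi+N\vartheta+\vartheta_1s)+O(1/N)\quad\text{in }C^1.$$

For large $N$, the angle therefore returns to itself modulo $2\pi$ on a closed curve $s=s(\varphi)$. This curve and its image enclose the same area, so the radial displacement $\eta(\varphi)$ on the curve has a zero. Each zero is a fixed point of $\Phi_\Lambda^N$, at which

$$2-\mathrm{tr}\,D\Phi_\Lambda^N=\det(D\Phi_\Lambda^N-1)=-(\vartheta_1+o(1))\,d\eta/d\varphi.$$

The trace is close to 2 but, by the choice of $\Lambda$, not equal to 2. All zeros of $\eta$ are thus simple, and their slopes alternate in sign. At one of them the trace is slightly below 2, so that orbit is elliptic. Its action is of order $1/N$, and letting $N\to\infty$ gives infinitely many distinct orbits. ∎

To complete the proof of Theorem 2(b), choose $\Lambda$ as in Lemma 2 and take $n$ elliptic orbits. By Lemma 1, they all persist for small $\epsilon$ as distinct cycles of Eq. (1), at one and the same drive. Their multipliers remain complex conjugate, so (3) makes every one of them stable. The two stable steady states are also present, because $\kappa(\epsilon)\to0$. All $n+2$ attractors are hyperbolic and thus persist on an open set of parameters.

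### Necessity of dephasing

In the setting of Theorem 3, the limiting orbit has $\langle p_1\rangle=\langle p_2\rangle=0$, and hence $\langle Z\rangle<0$. Put $V=\mathrm{Var}\,b$ and $C=\frac12\mathrm{Cov}(b,b^2)$.

Averaging $(xy)'$ gives $\langle fyZ+b|R|^2\rangle=2\langle bx^2\rangle$. The conservation laws give $\mathrm{Cov}(b,|R|^2+fy)=2\delta V-C$. With these relations, $\langle b\rangle\langle p_1\rangle-\langle Z\rangle\langle p_2\rangle=0$ becomes

$$(2\Gamma-\gamma)FV=2(\Gamma+G_I|\langle Z\rangle|)\langle bP\rangle+\Gamma f^2C. \tag{14}$$

Let $b$ range over $[c-r,c+r]$. Since (5) has no cubic term,

$$P=\tfrac14[r^2-(b-c)^2][(b+c)^2+w],\qquad F=cS/4,\qquad S=r^2+w,$$

for some real $w$. If $c=0$, then $\delta=\langle b\rangle=0$, which contradicts $\langle Z\rangle<0$. Otherwise, rescaling $b$ and $f$ by $c$ preserves (14), so we may set $c=1$.

If $S\le0$, positivity of the last factor of $P$ on the orbit forces $r<1$. Then $b>0$, so the right side of (14) is positive while the left side is not. Hence $S>0$ and $F>0$.

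Put $z=b+1=2+r\cos\theta$, so that $d\tau\propto d\theta/\sqrt{z^2+w}$. Let $z_u$ be the mean of the two points $2\pm u$ with this weight. Squaring its defining relation gives

$$u^2=(2-z_u)(2+w/z_u).$$

We have $z_u>\sqrt{\max(0,-w)}$. For $w\le0$ this bound holds on the whole orbit, and for $w>0$ it holds because $z/\sqrt{z^2+w}$ is odd and increasing. In this range the right side above decreases with $z_u$. Therefore $\zeta=\langle z\rangle$ lies in $(z_r,2)$, and

$$\Theta\equiv r^2\zeta-(2-\zeta)(2\zeta+w)>0.$$

The identities $\langle b''\rangle=\langle(b^2b')'\rangle=0$ give

$$2\langle bP\rangle=(P_0+\mu^2)\langle b\rangle+\tfrac32F\langle b^2\rangle-\mu F,\qquad 2C=(\partial_bP)(\langle b\rangle)-\langle b\rangle V.$$

Inserting $\mu=(w-r^2-2)/4$ and $P_0=(r^2-1)(1+w)/4$, we obtain

$$32\langle bP\rangle-24FV=S\Theta+4r^2\zeta^2+4w(2-\zeta)^2,$$

$$4C=\Theta+2(2-\zeta)(\zeta^2+w)-2(\zeta-1)V.$$

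The first expression is positive, since $\zeta^2>-w$ and $2-\zeta<r$. The second is clearly positive for $\zeta\le1$. For $\zeta>1$, the bound $V\le r^2$ gives $4C\ge(2-\zeta)[S+2\zeta(\zeta-1)]>0$.

Equation (14) now yields $2\Gamma-\gamma>\frac32(\Gamma+G_I|\langle Z\rangle|)$, which proves Theorem 3.

## Summary

The two stable branches of the hysteresis loop do not exhaust the stable states of a two-level SQD–MNP molecule. For $\Gamma>\Gamma_c$ and strong dispersive feedback, they coexist with a stable pulse train, in a window of drives whose relative size does not shrink as $G_R$ grows. In narrower windows they coexist with any prescribed number of stable pulse trains, which differ in the sequence of intervals between pulses.

These statements concern the semiclassical model (1). Quantum and thermal fluctuations are not included, and the closely spaced cycles of Theorem 2(b) should be especially sensitive to them. The proof gives no numerical value for the required $G_R$, and Theorem 3 does not exclude cycles at finite $G_R$ below the threshold.

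Theorem 2 does not cover the CdSe–Au dimer at the plasmon resonance, for which $G\approx(27+11i)\Gamma$ [5]. It calls for predominantly real feedback, such as that of a low-loss particle driven away from its resonance or the mean-field shift in a Rydberg ensemble.
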